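\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem*{ThmA}{Theorem A}
\def\re{\mathbb{R}}
\def\Sp{\mathbb{S}^{n-1}}
\def\CC{\mathcal{C}}
\def\Cr{\mathcal{C}_{\rm rad}}
\def\LL{\mathcal{L}}
\def\FF{\mathcal{F}}
\def\ep{\varepsilon}
\def\w{\omega}
\def\la{\lambda}
\def\La{\Lambda}

\begin{document}
\begin{frontmatter}
\title{Caffarelli-Kohn-Nirenberg inequalities with arbitrary radial weights via interval testing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We characterize the triples of radial weights for which a Caffarelli-Kohn-Nirenberg inequality holds. No doubling, monotonicity or scaling is assumed. The criterion involves only intervals of radii, and it gives the best constant up to a factor independent of the weights. As applications, we extend the critical inequalities of Sano, Shaimerdenov and Sugimura to $0<q<1$ and to all real logarithmic exponents, and we classify all power-logarithmic weights on a ball.
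\end{abstract}
\end{frontmatter}

\section{Introduction and main theorems}

The inequalities of Caffarelli, Kohn and Nirenberg \cite{CKN} have the form
\begin{align}\label{CKN}
\left(\int_\Omega |u|^r w_0\,dx\right)^{\frac1r}\le C\left(\int_\Omega|\nabla u|^p w_1\,dx\right)^{\frac ap}\left(\int_\Omega|u|^q w_2\,dx\right)^{\frac{1-a}{q}}
\end{align}
for all $u\in C_0^\infty(\Omega)$, with $\Omega=\re^n$ and with powers of $|x|$ as weights. In this paper we always assume
\[
n\ge1,\quad 0<a\le 1,\quad p\ge1,\quad q,r>0,\qquad\text{and we set}\quad \frac1s=\frac ap+\frac{1-a}{q}.
\]
Recently, Sano, Shaimerdenov and Sugimura studied the critical case on a ball $B_R$. With $\ell=\log\frac{eR}{|x|}$, their weights are
\begin{align}\label{log}
w_0=|x|^{-n}\ell^{-\gamma},\quad w_1=|x|^{p-n}\ell^{-\alpha},\quad w_2=|x|^{-n}\ell^{-\beta}.
\end{align}
Their result can be stated in terms of
\begin{align}\label{ABG}
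A=\frac{\alpha-1+p}{p},\quad B=\frac{\beta-1}{q},\quad \Gamma=\frac{\gamma-1}{r}.
\end{align}

\begin{ThmA}[{\cite[Theorem 1]{SSS}}]
Let $q\ge1$, $\alpha\in\re$ and $\beta,\gamma>1$. Then \eqref{CKN} holds on $B_R$ with the weights \eqref{log} if and only if
\begin{align}
\label{scale}&\text{(Scale balance)} &&\Gamma\ge aA+(1-a)B,\\
\label{mid}&\text{(Interior balance)} &&\frac1r\ge\frac1s-\frac an,\\
\label{origin}&\text{(Balance at the origin)} &&\frac1r\le\frac1s\quad\text{if}\ A=B=\Gamma.
\end{align}
\end{ThmA}

\begin{remark}
When $a=1$, we delete $q,\beta,B$ and $w_2$ from all statements. For instance, $A=B=\Gamma$ then reads $A=\Gamma$.
\end{remark}

For power weights, Rabier \cite{R} admits all real powers on $\re^n\setminus\{0\}$, Li and Yan \cite{LY} admit $0<q<1$, and Mart\'{\i}n and Ortiz \cite{MO} treat $a=1$ in rearrangement-invariant spaces. Nguyen and Squassina \cite{NS} insert a logarithm into $w_0$ when its power is critical. For $a=1$, Horiuchi \cite{H,H1} allows non-doubling radial weights, with $w_0$ determined by $w_1$; when $n\ge2$ and $r>p$ he assumes a non-degeneracy condition. Sufficient conditions for general weights are given in \cite{BH,DS}. For $r\ge s$, Maz'ya \cite[Chapter 2]{M} characterized \eqref{CKN} through the weighted capacities of general pairs of subsets of $\Omega$, which are hard to compute when $n\ge2$.

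We give an explicit criterion for all radial weights and all exponents. Let $J=(R_0,R)$ with $0\le R_0<R\le\infty$, or $J=[0,R)$, and let $\Omega=\{x\in\re^n\mid |x|\in J\}$. A \emph{radial weight} is any radial function in $L^1_{\rm loc}(\Omega)$ which is positive a.e. We set $W_i(t)=\w_nt^{n-1}w_i(t)$, where $\w_n$ is the area of $\Sp$ and $\w_1=2$.

A \emph{condenser} is a pair of intervals $E=(K,G)$ with $K\subset G$ such that $K$ is compact and has positive length, $G$ is open in $J$ and has compact closure in $J$, and $0\in K$ whenever $0\in\overline G$. Condensers are \emph{disjoint} if their intervals $G$ are disjoint. Set
\begin{align*}
m(E)&=\left(\int_KW_0\,dt\right)^{\frac1r},& v(E)&=\left(\int_GW_2\,dt\right)^{\frac1q},\\
c(E)&=\sum_I\big\|W_1^{-1/p}\big\|_{L^{p'}(I)}^{-1},& d(E)&=\left(\int_G\frac{W_1}{t^p}\,dt\right)^{\frac1p},
\end{align*}
where $I$ runs over the one or two components of $G\setminus K$, and $p'=p/(p-1)\in(1,\infty]$. Finally, set
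\[
\theta(E)=\frac{m(E)}{c(E)^a\,v(E)^{1-a}}.
\]
Our main result is the following.

\begin{theorem}\label{T1}
Let $w_0,w_1,w_2$ be radial weights on $\Omega$, and let $\CC\in(0,\infty]$ be the least constant in \eqref{CKN}. Put $\Theta=\infty$ if $c(E)=0$ for some $E$. Otherwise define $\Theta$ as follows.

{\rm (i)} If $r\ge s$, put $\kappa=(n-1)(\frac1s-\frac1r)$ and
\[
\Theta=\sup_E\ \theta(E)\max\left\{1,\frac{c(E)}{d(E)}\right\}^{\kappa}.
\]

{\rm (ii)} If $r<s$, put $\frac1\rho=\frac1r-\frac1s$. Give each condenser the label $\La=\theta^{\rho(\frac1p-\frac1q)}v/c$ (with $\La=1$ if $a=1$), and put
\[
\Theta=\sup_{\la>0}\,\sup_{\FF}\Big(\sum_{E\in\FF}\theta(E)^\rho\Big)^{\frac1\rho},
\]
where $\FF$ runs over the finite disjoint families with labels in $[\la,2\la)$.

Then \eqref{CKN} holds if and only if $\Theta<\infty$, and $C_0^{-1}\Theta\le\CC\le C_0\Theta$ with $C_0=C_0(n,a,p,q,r)$. In case {\rm (ii)}, one may replace $\Theta$ by
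\[
\Theta^*=\sup_{\la>0}\left(\int_JM_\la W_0\,dt\right)^{\frac1\rho},\quad
M_\la(t)=\sup\left\{\frac{\theta(E)^\rho}{m(E)^r}\,\middle|\,t\in{\rm int}\,K,\ \la\le\La(E)<2\la\right\},
\]
where $\sup\emptyset=0$. If $r\le s$, then $\CC$ equals the best constant for radial functions.
\end{theorem}

\begin{remark}
For $n=1$, part (i) is a form of Maz'ya's criterion; compare \cite{M2}. The additive analogue of \eqref{CKN} on an interval was characterized by Oinarov \cite{O} and by Prokhorov and Stepanov \cite{PS}. To our knowledge, part (i) for $n\ge2$ and the criterion (ii) for $a<1$ are new. The factor $\max\{1,c/d\}^\kappa$ accounts for all non-radial functions, and it cannot be dropped (Remark \ref{R boundary}). We do not determine the exact value of $\CC$.
\end{remark}

\begin{remark}
For $0<p<1$, \eqref{CKN} fails for all radial weights. Indeed, a radial trapezoid whose sides have width $h$ and lie at Lebesgue points of $W_1$ satisfies $\int|\nabla u|^pw_1=O(h^{1-p})$.
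\end{remark}

Theorem \ref{T1} yields Theorem A in the whole range of parameters.

\begin{theorem}\label{T2}
Let $q>0$ and $\alpha,\beta,\gamma\in\re$. Then \eqref{CKN} holds on $B_R\setminus\{0\}$ with the weights \eqref{log} if and only if \eqref{scale}--\eqref{origin} hold and
\begin{align}\label{double}
\text{(Doubly critical balance)}\qquad\frac1r\le\frac1s-a\quad\text{if}\ A=B=\Gamma=0.
\end{align}
If $\beta,\gamma>1$, the same statement is true on $B_R$.
\end{theorem}

The next theorem covers all the remaining power-logarithmic weights. In it, $A,B,\Gamma$ are free parameters.

\begin{theorem}\label{T3}
Let $(A,B,\Gamma)\in\re^3\setminus\{0\}$, $\alpha,\beta,\gamma\in\re$ and
\[
w_0=|x|^{r\Gamma-n}\ell^{-\gamma},\quad w_1=|x|^{pA+p-n}\ell^{-\alpha},\quad w_2=|x|^{qB-n}\ell^{-\beta}.
\]
Put $D=aA+(1-a)B$ and $\eta=\frac\gamma r-\frac{a\alpha}{p}-\frac{(1-a)\beta}{q}$. Then \eqref{CKN} holds on $B_R\setminus\{0\}$ if and only if \eqref{mid} and the following two conditions hold.
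\begin{itemize}
\item[\rm (a)] Either $\Gamma>D$, or $\Gamma=D$ and $\eta\ge0$.
\item[\rm (b)] If $r<s$ and $A=B=\Gamma$, then $\eta\ge\frac1r-\frac1s$, with strict inequality when $a=1$ or $\frac{\alpha-1}{p}=\frac{\beta-1}{q}$.
\end{itemize}
If the weights are integrable near $0$, then \eqref{CKN} holds on $B_R$ if and only if, in addition,
\begin{itemize}
\item[\rm (c)] $\eta\ge\frac1r$ when $\Gamma=D=0$.
\end{itemize}
\end{theorem}

\begin{remark}
Let $a<1$, $r\ge s$, $\alpha=\beta=0$ and $w_0=|x|^{-n}\ell^{-\gamma}$. Assume \eqref{mid}, and let the powers in $w_1,w_2$ satisfy $D=0$. Nguyen and Squassina \cite{NS} prove \eqref{CKN} with $\gamma=r>1$. Theorems \ref{T2} and \ref{T3} give the least admissible $\gamma$ on $B_R\setminus\{0\}$. It is $1+r(a-\frac1s)<r$ if both powers are critical, and it is $0$ otherwise.
\end{remark}

\noindent
{\bf Outline of the paper}:

\noindent
{\it Section \ref{S2}}: We prepare test functions, a decomposition by level sets and a Carlson type inequality.

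\noindent
{\it Section \ref{S3}}: We prove the lower bounds for $\CC$.

\noindent
{\it Section \ref{S4}}: We prove the upper bound for radial functions, and integrate it over rays when $r\le s$ or $n=1$.

\noindent
{\it Section \ref{S5}}: We treat $r>s$ and $n\ge2$. The proofs in \cite{CKN,SSS} apply a Gagliardo-Nirenberg inequality on annuli, which requires the weights to be nearly constant there. Instead, we rearrange $u$ on each sphere and split it into a sequence of functions of the radius.

\noindent
{\it Section \ref{S6}}: We deduce Theorems \ref{T2} and \ref{T3}.

\noindent
{\bf Notations}: The symbols $\|\cdot\|_{(0)},\|\cdot\|_{(1)},\|\cdot\|_{(2)}$ denote the (quasi-)norms of $L^r(w_0),L^p(w_1),L^q(w_2)$ on $\Omega$, and also those of $L^r(W_0),L^p(W_1),L^q(W_2)$ on $J$. They agree on radial functions. We write $\sigma$ for the uniform probability measure on $\Sp$, and $\LL$ for the Lipschitz functions with compact support in $J$. Set $\delta=\frac1s-\frac1r$. The relation $X\lesssim Y$ means $X\le CY$, and $\simeq$ means that both $\lesssim$ and $\gtrsim$ hold. In \S\ref{S2}--\S\ref{S5}, $C$ depends only on $n,a,p,q,r$ unless stated otherwise.

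\section{Preliminaries}\label{S2}

\subsection{Test functions}\label{S2.1}

The weights are locally integrable. Hence, by mollification and dominated convergence, \eqref{CKN} extends with the same constant to Lipschitz functions with compact support in $\Omega$. The best constant $\Cr\le\CC$ for radial functions is the least constant in
\begin{align}\label{1D}
\|f\|_{(0)}\le C\|f'\|_{(1)}^a\|f\|_{(2)}^{1-a}\qquad(f\in\LL).
\end{align}
On an interval $I$, the H\"older inequality gives
\begin{align}\label{Holder}
\int_I|g|\,dt\le\big\|W_1^{-1/p}\big\|_{L^{p'}(I)}\,\|g1_I\|_{(1)},
\end{align}
and the constant is sharp among bounded $g\ge0$. Take a normalized primitive of a nearly optimal $g$ on each component of $G\setminus K$. For every $\ep>0$, this gives $\phi\in\LL$ with
\[
1_K\le\phi\le1_G,\qquad\|\phi'\|_{(1)}\le c(E)+\ep.
\]
Thus $\theta(E)\le\Cr$, and $\CC=\Cr=\infty$ if some $c(E)$ vanishes. From now on we assume that $c(E)>0$ for all $E$, and we write $\phi_E$ for such a function with $\ep=c(E)$.

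\begin{lemma}\label{L small}
If $r\ge s$ and $\Theta<\infty$, then $n\delta\le a$, which is \eqref{mid}. In particular, $\kappa\le a$.
\end{lemma}

\begin{proof}
Let $t_0>0$ be a common Lebesgue point of the $W_i$ at which they are positive. Take $K=[t_0-h,t_0+h]$ and $G=(t_0-2h,t_0+2h)$. As $h\to0$, with constants depending on the weights and on $t_0$,
\[
m\simeq h^{\frac1r},\quad v\simeq h^{\frac1q},\quad d\simeq h^{\frac1p},\quad c\lesssim h^{\frac1p-1},
\]
where the last bound is \eqref{Holder} with $g=1$. For $\kappa'=\min\{\kappa,a\}$ we get
\[
\Theta\ge\theta\,(c/d)^{\kappa'}=m\,c^{\kappa'-a}d^{-\kappa'}v^{a-1}\gtrsim h^{a-\kappa'-\delta}.
\]
Therefore $\kappa'+\delta\le a$. This excludes $\kappa\ge a$, because then $\delta>0$. So $n\delta=\kappa+\delta\le a$.
\end{proof}

\subsection{Decomposition by level sets}

The next lemma is a variant of Maz'ya's truncation method \cite{M,M2}.

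\begin{lemma}\label{L dec}
For $f\in\LL$ there are numbers $h_j>0$ and countably many condensers $E_j$, which form three disjoint families, such that, with $m_j=m(E_j)$ and so on,
\begin{align*}
\|f\|_{(0)}^r&\lesssim\sum_j(h_jm_j)^r,&\sum_j(h_jv_j)^q&\lesssim\|f\|_{(2)}^q,\\
\sum_j(h_jc_j)^p&\lesssim\|f'\|_{(1)}^p,&\sum_j(h_jd_j)^p&\lesssim\|f/t\|_{(1)}^p.
\end{align*}
\end{lemma}

\begin{proof}
We may assume $f\ge0$. For $k\in\mathbb Z$, let $G$ be a component of $\{2^{k-1}<f<2^{k+2}\}$ which meets $L_k=\{2^k\le f\le2^{k+1}\}$. On $\overline G\setminus G$, the function $f$ equals $2^{k-1}$ or $2^{k+2}$, so $G\cap L_k$ is compact. Let $K$ be its convex hull, and put $h=2^k$. If $0\in\overline G$, add $0$ to $G$ and replace $K$ by $[0,\max K]$. Discard the pair if $K$ is a point.

The pairs belonging to a fixed residue of $k$ modulo $3$ are disjoint. The intervals $K$ cover $\{f>0\}$ up to a countable set, and $h/2\le f\le4h$ on $G$. This proves the estimates for $m_j$, $v_j$ and $d_j$. Across each component of $G\setminus K$, the function $f$ changes by at least $h/2$. Hence \eqref{Holder} gives $hc\le4\|f'1_G\|_{(1)}$, which proves the estimate for $c_j$.
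\end{proof}

When $r\ge s$, we sum over $j$ by means of
\begin{align}\label{sum}
\Big(\sum_j\big(x_j^ay_j^{1-a}\big)^r\Big)^{\frac1r}\le\Big(\sum_jx_j^p\Big)^{\frac ap}\Big(\sum_jy_j^q\Big)^{\frac{1-a}q}\qquad(x_j,y_j\ge0).
\end{align}
This follows from the H\"older inequality and the inclusion of $s$-summable sequences in $r$-summable ones.

\subsection{A Carlson type inequality}

When $r<s$, we use the following lemma instead. The idea of moving $a$ in both directions is classical for Carlson's inequality \cite{LMPP}, and it is also used in \cite{CKN,SSS}. Let $\frac1{s_b}=\frac bp+\frac{1-b}q$.

\begin{lemma}\label{L Carlson}
Let $a<1$ and $r<s$. Fix $\ep=\ep(a,p,q,r)>0$ such that $0<b<1$ and $s_b>r$ for $b=a\pm\ep$. Let $\La>0$ and $Z\ge0$ be measurable functions on a measure space with measure $\mu$, and let $S,P,Q>0$. Suppose that
\[
\mu(\{\la\le\La<2\la\})\le S\quad(\la>0),\qquad\|\La^{a-b}Z\|_{L^{s_b}(\mu)}\le P^bQ^{1-b}\quad(b=a\pm\ep).
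\]
Then $\|Z\|_{L^r(\mu)}\lesssim S^{1/\rho}P^aQ^{1-a}$.
\end{lemma}

\begin{proof}
Put $X_l=\{2^l\le\La<2^{l+1}\}$ and $T=S^{\frac1q-\frac1p}P/Q$. By the H\"older inequality,
\[
\|Z\|_{L^r(X_l,\mu)}\lesssim2^{l(b-a)}S^{\frac1r-\frac1{s_b}}P^bQ^{1-b}=S^{\frac1\rho}P^aQ^{1-a}(2^lT)^{b-a}.
\]
Choose $b=a+\ep$ if $2^lT\le1$ and $b=a-\ep$ otherwise, and sum the $r$-th powers over $l\in\mathbb Z$.
\end{proof}

For $r<s$ we also attach to each condenser the height $H=\theta^{\rho/r}/m$. Since $\frac\rho r-1=\frac\rho s$, the definitions of $\theta$ and $\La$ give
\begin{align}\label{height}
Hm=\theta^{\frac\rho r},\qquad Hc=\theta^{\frac\rho p}\La^{a-1},\qquad Hv=\theta^{\frac\rho q}\La^a.
\end{align}
The last identity is omitted when $a=1$.

\section{Necessity part of Theorem \ref{T1}}\label{S3}

\noindent
{\bf [(I) The case $r\ge s$]} We show $\Theta\lesssim\CC$. Since $\theta(E)\le\CC$, it remains to consider $n\ge2$ and a condenser with $\tau:=c/d>1$. Let
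\[
u(t\w)=\phi_E(t)\,\big(1-\tau|\w-e_1|\big)_+\qquad(t\in J,\ \w\in\Sp).
\]
The second factor is $\tau$-Lipschitz. It is supported in a cap of measure $\lesssim\tau^{1-n}$, and it is at least $1/2$ on a cap of measure $\gtrsim\tau^{1-n}$. Hence
\[
\|u\|_{(0)}\gtrsim\tau^{\frac{1-n}r}m,\quad\|\nabla u\|_{(1)}\lesssim\tau^{\frac{1-n}p}(c+\tau d)=2\tau^{\frac{1-n}p}c,\quad\|u\|_{(2)}\lesssim\tau^{\frac{1-n}q}v,
\]
and \eqref{CKN} gives $\theta\tau^\kappa\lesssim\CC$.

If $0\in K$, then $u$ is not continuous at the origin. In that case we first multiply it by $\min\{1,(t/\ep-1)_+\}$. The additional gradient term has $p$-th power at most $2^p\int_0^{2\ep}W_1t^{-p}dt$, which tends to $0$ because $d<c<\infty$. So the conclusion is the same.

\medskip\noindent
{\bf [(II) The case $r<s$]} We show $\Theta\le\Theta^*\lesssim\CC$. If $\la\le\La(E)<2\la$, then $\theta(E)^\rho\le\int_KM_\la W_0\,dt$. This gives $\Theta\le\Theta^*$.

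The function $M_\la$ is the supremum of the lower semicontinuous functions $H(E)^r1_{{\rm int}K}$, hence of countably many of them. By monotone convergence, it suffices to prove $S^{1/\rho}\lesssim\CC$, where
\[
S=\int_JF^rW_0\,dt,\qquad F=\max_{E\in\FF}H(E)1_K,
\]
and $\FF$ is any finite family, not necessarily disjoint, with labels in $[\la,2\la)$.

For each $l\in\mathbb Z$, consider the members with $2^l\le H<2^{l+1}$, and select a minimal subfamily whose intervals $K$ have the same union. By minimality, no point lies in three of the intervals selected for this $l$. Let $\FF'$ consist of all selected members. By \eqref{height},
\[
\sum_{E\in\FF'}\theta^\rho=\sum_{E\in\FF'}H^r\int_KW_0\,dt\le2\sum_l2^{(l+1)r}\int_{\{F\ge2^l\}}W_0\,dt\lesssim S.
\]
The function $f=\max_{E\in\FF'}H(E)\phi_E\in\LL$ satisfies $f\ge F/2$. Using \eqref{height} again,
\[
\|f'\|_{(1)}^p\lesssim\sum_{\FF'}(Hc)^p\lesssim\la^{(a-1)p}S,\qquad\|f\|_{(2)}^q\le\sum_{\FF'}(Hv)^q\lesssim\la^{aq}S.
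\]
In \eqref{CKN} the powers of $\la$ cancel, and we obtain $S^{1/r}\lesssim\CC S^{1/s}$, as required.

\section{Sufficiency part of Theorem \ref{T1} when $r\le s$ or $n=1$}\label{S4}

Assume $\Theta<\infty$.

\medskip\noindent
{\bf [Step 1: Radial functions]} We show that, for all $n$ and $r$,
\begin{align}\label{rad}
\Cr\lesssim\Theta.
\end{align}
Apply Lemma \ref{L dec} to $0\not\equiv f\in\LL$. If $r\ge s$, then $h_jm_j\le\Theta(h_jc_j)^a(h_jv_j)^{1-a}$, and \eqref{sum} gives \eqref{rad}.

Let $r<s$. On the index set put $\mu(\{j\})=\theta_j^\rho$ and $Z_j=h_j/H_j$. Then $\mu(\{\la\le\La<2\la\})\le3\Theta^\rho$. By \eqref{height} and Lemma \ref{L dec},
\[
\|f\|_{(0)}\lesssim\|Z\|_{L^r(\mu)},\quad P:=\|\La^{a-1}Z\|_{L^p(\mu)}\lesssim\|f'\|_{(1)},\quad Q:=\|\La^aZ\|_{L^q(\mu)}\lesssim\|f\|_{(2)}.
\]
If $a=1$, the total mass of $\mu$ is at most $3\Theta^\rho$, and the H\"older inequality gives \eqref{rad}. If $a<1$, we write $\La^{a-b}Z=(\La^{a-1}Z)^b(\La^aZ)^{1-b}$. The H\"older inequality then verifies the hypothesis of Lemma \ref{L Carlson}, and \eqref{rad} follows.

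\medskip\noindent
{\bf [Step 2: General functions]} For $u\in C_0^\infty(\Omega)$ and $\w\in\Sp$, the function $u_\w(t)=u(t\w)$ belongs to $\LL$. Therefore
\begin{align}\label{ray}
\|u\|_{(0)}^r=\int_{\Sp}\|u_\w\|_{(0)}^r\,d\sigma\le\Cr^r\int_{\Sp}\|u_\w'\|_{(1)}^{ar}\|u_\w\|_{(2)}^{(1-a)r}\,d\sigma.
\end{align}
If $r\le s$, then $\frac{ar}p+\frac{(1-a)r}q\le1$. Since $\sigma$ is a probability measure, the H\"older inequality bounds the last integral by $\|\nabla u\|_{(1)}^{ar}\|u\|_{(2)}^{(1-a)r}$. Hence $\CC=\Cr$; this argument does not use $\Theta<\infty$. If $n=1$, there are only two directions, and \eqref{ray} gives $\CC\lesssim\Cr$ for every $r$. In both cases $\CC\lesssim\Theta$. \qed

\begin{remark}[Non-radial weights]
Let $\Omega$ be any open set and let the weights be merely locally integrable and positive a.e. Take as condensers all compact sets $K$ of positive measure inside open sets $G\Subset\Omega$. Let $c(E)$ be the infimum of $\|\nabla\phi\|_{(1)}$ over Lipschitz $\phi$ with $1_K\le\phi\le1_G$. The estimates for $m,v,c$ in Lemma \ref{L dec} hold with $K=\{2^k\le|u|\le2^{k+1}\}$ and $G=\{2^{k-1}<|u|<2^{k+2}\}$, because a fixed Lipschitz function of $2^{-k}|u|$ is an admissible $\phi$. Step 1 and \S\ref{S3}\,(II), where a disjoint family needs no selection, then give $\CC\simeq\Theta$ for $r<s$. This complements Maz'ya's criterion for $r\ge s$.
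\end{remark}

\section{Sufficiency part of Theorem \ref{T1} when $r>s$ and $n\ge2$}\label{S5}

Assume $\Theta<\infty$. By Lemma \ref{L small}, we have $\kappa\le a$.

\medskip\noindent
{\bf [Step 1: A family of one-dimensional inequalities]} We claim that, for all $\tau\ge1$ and $f\in\LL$,
\begin{align}\label{tau}
\tau^\kappa\|f\|_{(0)}\lesssim\Theta\big(\|f'\|_{(1)}+\tau\|f/t\|_{(1)}\big)^a\|f\|_{(2)}^{1-a}.
\end{align}
For a condenser put $T=\max\{1,c/d\}$, so that $T^\kappa m\le\Theta c^av^{1-a}$ and $c/T\le d$. If $\tau\le T$, then $\tau^\kappa m\le\Theta c^av^{1-a}$. If $\tau>T$, then
\[
\tau^\kappa m\le(\tau/T)^a\,T^\kappa m\le\Theta(\tau d)^av^{1-a}.
\]
In both cases $\tau^\kappa m\le\Theta(c+\tau d)^av^{1-a}$. Now \eqref{tau} follows from Lemma \ref{L dec} and \eqref{sum}.

\medskip\noindent
{\bf [Step 2: Splitting by angular scale]} Put $\tau_k=2^{k/(n-1)}$. We use the following lemma, which involves no weights. Its proof is given at the end of this section.

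\begin{lemma}\label{L split}
For $u\in C_0^\infty(\Omega)$ there are nonnegative functions $g_0,g_1,\ldots\in\LL$ such that, for a.e.\ $t\in J$,
\begin{align}
\label{s1}\int_{\Sp}|u(t\w)|^r\,d\sigma&\lesssim\sum_{k\ge0}2^{-k}g_k(t)^r,\\
\label{s2}\sum_{k\ge0}2^{-k}g_k(t)^q&\lesssim\int_{\Sp}|u(t\w)|^q\,d\sigma,\\
\label{s3}\sum_{k\ge0}2^{-k}|g_k'(t)|^p+\sum_{k\ge1}2^{-k}\Big(\frac{\tau_kg_k(t)}{t}\Big)^p&\lesssim\int_{\Sp}|\nabla u(t\w)|^p\,d\sigma.
\end{align}
\end{lemma}

\noindent
{\bf [Step 3: Summation]} Set $P_0=\|g_0'\|_{(1)}$ and
\[
P_k=2^{-\frac kp}\big(\|g_k'\|_{(1)}+\tau_k\|g_k/t\|_{(1)}\big)\quad(k\ge1),\qquad Q_k=2^{-\frac kq}\|g_k\|_{(2)}\quad(k\ge0).
\]
Apply \eqref{rad} to $g_0$, and apply \eqref{tau} with $\tau=\tau_k$ to $g_k$ for $k\ge1$. Since $2^{-k/s}\tau_k^\kappa=2^{-k/r}$, we obtain
\[
2^{-\frac kr}\|g_k\|_{(0)}\lesssim\Theta P_k^aQ_k^{1-a}\qquad(k\ge0).
\]
Integrate \eqref{s1}, \eqref{s2}, \eqref{s3} against $W_0,W_2,W_1$, respectively. Together with \eqref{sum}, this gives
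\[
\|u\|_{(0)}\lesssim\Theta\Big(\sum_kP_k^p\Big)^{\frac ap}\Big(\sum_kQ_k^q\Big)^{\frac{1-a}q}\lesssim\Theta\|\nabla u\|_{(1)}^a\|u\|_{(2)}^{1-a}.
\]
The proof of Theorem \ref{T1} is complete. \qed

\begin{proof}[Proof of Lemma \ref{L split}]
Let $U(t,\xi)$, $0<\xi<1$, be the non-increasing rearrangement of $\w\mapsto|u(t\w)|$ with respect to $\sigma$. For $k\ge1$ put
\[
f_k(t)=2^{k+1}\int_{2^{-k-1}}^{2^{-k}}U(t,\xi)\,d\xi,\qquad g_0=f_1,\qquad g_k=f_{k+1}-f_k\ge0.
\]

On $(2^{-k-1},2^{-k})$ we have $U\le f_{k+1}$. Also,
\[
f_{k+1}=\sum_{j=0}^kg_j\lesssim\max_{0\le j\le k}2^{\frac{k-j}{2r}}g_j.
\]
Hence
\[
\int_0^1U^r\,d\xi\le2\int_0^{1/2}U^r\,d\xi\le\sum_{k\ge1}2^{-k}f_{k+1}^r\lesssim\sum_{j\ge0}g_j^r\sum_{k\ge j}2^{-k}2^{\frac{k-j}2}\lesssim\sum_{j\ge0}2^{-j}g_j^r,
\]
which is \eqref{s1}. On the disjoint intervals $(2^{-k-3},2^{-k-2})$, $k\ge0$, we have $g_k\le f_{k+1}\le U$. This gives \eqref{s2} for every $q>0$.

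Rearrangement does not increase $L^p$ distances for $1\le p\le\infty$ \cite[Chapter 3, Theorem 7.4]{BS}. Thus $f_k\in\LL$, and by Jensen's inequality
\[
\sum_{k\ge1}2^{-k-1}|f_k(t)-f_k(t')|^p\le\int_{\Sp}|u(t\w)-u(t'\w)|^p\,d\sigma.
\]
Divide by $|t-t'|^p$ and let $t'\to t$. Fatou's lemma gives the bound for the first sum in \eqref{s3}.

The bound for the second sum is a dyadic form of the P\'olya-Szeg\H{o} principle on spheres \cite{Sp}. We use the coarea formula and the isoperimetric inequality on $\Sp$ \cite{BZ}: a set $X$ with $0<\sigma(X)\le\frac12$ has perimeter $\gtrsim\sigma(X)^{\frac{n-2}{n-1}}$. Fix $t>0$ and $k\ge1$, and put
\[
z_k=U(t,2^{-k}),\qquad F_k=\{\w\mid z_k<|u(t\w)|<z_{k+2}\}.
\]
Then $g_k\le z_{k+2}-z_k$ and $\sigma(F_k)\le2^{-k}$, and each $\w$ lies in at most two of the sets $F_k$. For $z_k<z<z_{k+2}$, the measure of $\{|u(t\cdot)|>z\}$ lies between $2^{-k-2}$ and $2^{-k}$. Its perimeter is therefore $\gtrsim2^{-k}\tau_k$. The tangential gradient of $u(t\cdot)$ is bounded by $t|\nabla u|$, so
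\[
2^{-k}\tau_kg_k(t)\lesssim t\int_{F_k}|\nabla u(t\w)|\,d\sigma\le t\,2^{-\frac k{p'}}\Big(\int_{F_k}|\nabla u(t\w)|^p\,d\sigma\Big)^{\frac1p}.
\]
That is, $2^{-k}(\tau_kg_k/t)^p\lesssim\int_{F_k}|\nabla u|^p\,d\sigma$. Summing over $k$ finishes the proof of \eqref{s3}.
\end{proof}

\section{Proofs of Theorems \ref{T2} and \ref{T3}}\label{S6}

In this section, constants may depend on all parameters. Both theorems follow from one statement, which we prove afterwards.

\begin{prop}\label{P}
Let $y:(0,R)\to(1,\infty)$ be a decreasing $C^1$ diffeomorphism with $t|y'(t)|\le1$. Let $(A,B,\Gamma)\ne0$, $\alpha,\beta,\gamma\in\re$ and
\[
V_0(y)=e^{-\Gamma y}y^{-\frac\gamma r},\quad V_1(y)=e^{-Ay}y^{-\frac\alpha p},\quad V_2(y)=e^{-By}y^{-\frac\beta q}.
\]
Suppose that, up to positive constant factors,
\[
W_0=V_0(y)^r|y'|,\quad W_1=V_1(y)^p|y'|^{1-p},\quad W_2=V_2(y)^q|y'|.
\]
Then the conclusions of Theorem \ref{T3} hold for these weights.
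\end{prop}

Theorem \ref{T3} is the case $y=\ell$.

\begin{proof}[Proof of Theorem \ref{T2}]
Let $A,B,\Gamma$ be given by \eqref{ABG}. If they are not all zero, take $y=1+\log\ell$; a similar change of variable is used in \cite{SSS}. The weights \eqref{log} then have the form required in Proposition \ref{P}, with
\[
V_0=e^{-\Gamma y},\quad V_1=e^{-Ay},\quad V_2=e^{-By}.
\]
Thus $\eta=0$, and (a), (b) become \eqref{scale}, \eqref{origin}. If $\beta,\gamma>1$, the weights are integrable near $0$, and (c) is void because $\Gamma>0$.

If $A=B=\Gamma=0$, take $y=1+\log(1+\log\ell)$. Then $V_0=e^{y/r}$, $V_1=e^{-(1-1/p)y}$ and $V_2=e^{y/q}$. Condition (a) becomes $-\frac1r\ge a-\frac1s$, which is \eqref{double} and implies \eqref{origin}. Condition (b) is void, since $1-\frac1p\ne-\frac1r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P}]
We describe condensers in the variable $y$. Up to constant factors,
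\[
m=\|V_0\|_{L^r(K)},\quad v=\|V_2\|_{L^q(G)},\quad c=\sum_I\|1/V_1\|_{L^{p'}(I)}^{-1},\quad d\ge\|V_1\|_{L^p(G)}.
\]
The last relation uses $t|y'|\le1$. Each $V_i$ varies by a bounded factor on intervals of bounded length. Put
\[
\theta_0(y)=\frac{V_0}{V_1^aV_2^{1-a}}=e^{-(\Gamma-D)y}y^{-\eta}.
\]
Condition (a) says exactly that $\theta_0$ is bounded. For $r<s$ put also $\La_0=\theta_0^{\rho(\frac1p-\frac1q)}V_2/V_1$ (with $\La_0=1$ if $a=1$) and
\[
S_0=\sup_{\la>0}\int_{\{\la\le\La_0<2\la\}}\theta_0^\rho\,dy.
\]

We first check that, under (a), \emph{$S_0$ is finite if and only if {\rm (b)} holds}. If $\Gamma>D$, then $\theta_0^\rho$ is integrable. If $\Gamma=D$, $a<1$ and $A\ne B$, then $(\log\La_0)'\to A-B\ne0$, so the sets $\{\la\le\La_0<2\la\}$ have bounded measure and $S_0<\infty$. If $A=B=\Gamma$, then $\theta_0^\rho=y^{-\rho\eta}$ and $\La_0=y^\zeta$ for some $\zeta\in\re$. Here $S_0<\infty$ if $\rho\eta>1$. If $\rho\eta<1$, the intervals $[Y,2Y]$ show that $S_0=\infty$. If $\rho\eta=1$, then $S_0<\infty$ exactly when $\zeta\ne0$. In this last case $\zeta=\frac{\alpha-1}p-\frac{\beta-1}q$ for $a<1$, and $\zeta=0$ for $a=1$. This proves the claim.

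In Steps 1--3 the domain is $B_R\setminus\{0\}$.

\medskip\noindent
{\bf [Step 1: Necessity]} Suppose that \eqref{CKN} holds, so that $\Theta<\infty$. Condition \eqref{mid} follows from Lemma \ref{L small} if $r\ge s$, and it is trivial otherwise. The condensers $E_j=([3j+1,3j+2],(3j,3j+3))$, $j\ge1$, are disjoint, and $\theta(E_j)\simeq\theta_0(y)$ for $y\in[3j,3j+3]$. Since $\theta(E_j)\le\Theta$, we get (a). If $r<s$, then also $\La(E_j)\simeq\La_0(y)$ there. Hence $S_0\lesssim1+\Theta^\rho$, and (b) follows.

\medskip\noindent
{\bf [Step 2: Sufficiency when $r\ge s$]} Assume \eqref{mid} and (a). Then $\kappa\le a$ and $V_0\lesssim V_1^aV_2^{1-a}$. Let $K=[y_1,y_2]$ and $G=(z_1,z_2)$. We must bound
\begin{align}\label{quot}
\theta\max\{1,c/d\}^\kappa=\frac{m}{c^{a-\kappa}\min\{c,d\}^\kappa v^{1-a}}.
\end{align}
If $h=z_2-z_1\le1$, then, with the $V_i$ evaluated at $y_1$,
\[
m\lesssim V_0h^{\frac1r},\quad v\gtrsim V_2h^{\frac1q},\quad c\gtrsim V_1h^{\frac1p-1},\quad\min\{c,d\}\gtrsim V_1h^{\frac1p}.
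\]
So \eqref{quot} is $\lesssim h^{a-n\delta}\le1$.

If $h>1$, then $d\gtrsim V_1(y)$ and $v\gtrsim V_2(y)$ for every $y\in\overline G$. It suffices to show
\begin{align}\label{long}
m\lesssim\min\{c,d\}^av^{1-a}.
\end{align}

(I) Let $\Gamma>0$, and put $\ep=\Gamma/2$. Let $y_*$ minimize $V_1(y)e^{-\ep(y_1-y)}$ on $[z_1,y_1]$, and let $N$ be the minimum. Then $1/V_1(y)\le N^{-1}e^{-\ep(y_1-y)}$ on this interval, so $c\gtrsim N$. Also $d\gtrsim V_1(y_*)\ge N$. Therefore
\[
m\lesssim V_0(y_1)\lesssim e^{-\ep(y_1-y_*)}V_0(y_*)\lesssim N^aV_2(y_*)^{1-a}\lesssim\min\{c,d\}^av^{1-a}.
\]

(II) Let $\Gamma<0$. Put $\ep=|\Gamma|/2$ and minimize $V_1(y)e^{-\ep(y-y_2)}$ on $[y_2,z_2]$. Since $m\lesssim V_0(y_2)\lesssim e^{-\ep(y-y_2)}V_0(y)$ for $y\ge y_2$, the argument of (I) applies.

(III) Let $\Gamma=0>D$. Replace $V_0$ by its majorant $V_1^aV_2^{1-a}$ and use (II).

(IV) Let $\Gamma=D=0$. Then $A\ne0$. If $A>0$, then $\|1/V_1\|_{L^{p'}(1,y_1)}\lesssim1/V_1(y_1)$, so $\min\{c,d\}\gtrsim V_1(y_1)$. For $y\in K$ we get
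\[
V_0(y)\lesssim V_1(y)^aV_2(y)^{1-a}\lesssim e^{-aA(y-y_1)/2}\min\{c,d\}^av^{1-a},
\]
and integration gives \eqref{long}. If $A<0$, use $y_2$ and the interval $(y_2,\infty)$ in the same way.

Thus $\Theta<\infty$, and Theorem \ref{T1} gives \eqref{CKN}.

\medskip\noindent
{\bf [Step 3: Sufficiency when $r<s$]} Assume (a) and (b). If $A=B=0$, then $\Gamma>0$, and we replace $V_1$ by the smaller function $e^{-\Gamma y/2}V_1$, for which $D<\Gamma$ still holds. So we may assume $(A,B)\ne0$, and we have $S_0<\infty$.

Apply Step 2 with $(b,s_b,V_1^bV_2^{1-b})$ in place of $(a,r,V_0)$, where $0<b<1$ if $a<1$, and $b=1$ if $a=1$. For Lipschitz $f$ with compact support in $(1,\infty)$, it gives
\begin{align}\label{sb}
\|V_1^bV_2^{1-b}f\|_{L^{s_b}}\lesssim\|V_1f'\|_{L^p}^b\|V_2f\|_{L^q}^{1-b}.
\end{align}
Put $d\mu=\theta_0^\rho\,dy$ and $Z=\theta_0^{-\rho/r}V_0|f|$. Then $\|Z\|_{L^r(\mu)}=\|V_0f\|_{L^r}$, and
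\[
\La_0^{a-b}Z=\theta_0^{-\rho/s_b}V_1^bV_2^{1-b}|f|.
\]
So the left side of \eqref{sb} equals $\|\La_0^{a-b}Z\|_{L^{s_b}(\mu)}$. Lemma \ref{L Carlson}, or the H\"older inequality if $a=1$, yields \eqref{1D}. By Theorem \ref{T1}, $\CC=\Cr<\infty$.

\medskip\noindent
{\bf [Step 4: The full ball]} Suppose that the weights are integrable near $0$ and that \eqref{mid}, (a), (b) hold. The only new condensers are $K=[y_1,\infty]$, $G=(z,\infty]$, and a disjoint family contains at most one of them. By Theorem \ref{T1}, it suffices to show that (c) implies \eqref{long} for them, and that $\theta$ is unbounded on them if (c) fails.

Integrability gives $\Gamma\ge0$ and, if $a<1$, $B\ge0$. If $\Gamma>0$, the proof in (I) applies, because it uses only the interval $(z,y_1)$.

Let $\Gamma=0$. Then $\gamma>1$ and $D\le0$, and $(A,B)\ne0$ forces $A<0$. Hence
\[
\min\{c,d\}\gtrsim V_1(z),\qquad v\gtrsim V_2(z),\qquad m\lesssim z^{\frac{1-\gamma}r},
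\]
and so
\[
\frac{m}{\min\{c,d\}^av^{1-a}}\lesssim e^{Dz}z^{\frac1r-\eta}.
\]
This is bounded if $D<0$ or $\eta\ge\frac1r$. Conversely, if $D=0$, then $a<1$ and $B>0$. For $y_1=z+1$ we have $c\simeq V_1(z)$, $v\simeq V_2(z)$ and $m\simeq z^{(1-\gamma)/r}$. Thus $\theta\simeq z^{\frac1r-\eta}$, which is unbounded if $\eta<\frac1r$.
\end{proof}

\begin{remark}[Weights singular at the boundary]\label{R boundary}
Let $n\ge2$, and replace $\ell$ in \eqref{log} by $L=\log\frac R{|x|}$. With $A,B,\Gamma$ as in \eqref{ABG}, the inequality \eqref{CKN} holds on $B_R\setminus\{0\}$ if and only if $r\le s$, equality holds in \eqref{scale}, and \eqref{origin} and \eqref{double} hold.

Indeed, the dilations $f(L)\mapsto f(\la L)$, $\la>0$, force equality in \eqref{scale}. They then move any compactly supported radial function into $B_{R/e}$, where $L$ is the logarithm $\ell$ of that ball. For $r\le s$, the claim therefore follows from $\CC=\Cr$ and Theorem \ref{T2}. For $r>s$, the condensers $K=\{2T\le L\le3T\}$, $G=\{T<L<4T\}$ have constant $\theta$ and $c/d\simeq1/T$. Letting $T\to0$ gives $\Theta=\infty$.

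On the other hand, the same dilations and Theorem \ref{T2} show that $\Cr<\infty$ when $A=B=\Gamma\ne0$ and $0<\delta\le a/n$. So in Theorem \ref{T1} the factor $\max\{1,c/d\}^\kappa$ is needed, and the identity $\CC=\Cr$ does not extend to $r>s$.
\end{remark}

\end{document}
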